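\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\U}{{\rm U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title[Characters on square roots of regular unipotents]
{Character values of extended finite general linear and unitary groups on square roots of regular unipotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $\GL(n,\bbF_q)$ or $\U(n,\bbF_{q^2})$, with $n$ odd and $q$ a power of $p$, and let $\tau$ be the transpose inverse automorphism. Let $\chi$ be an extension to $G\langle\tau\rangle$ of a real-valued irreducible character of $G$, and let $g\in G\tau$ have regular unipotent square. A theorem of Gow and Vinroot states that $\chi(g)$ is $\pm1$ or $0$, according as $\chi(1)$ is or is not prime to $p$. We give a short proof for odd $q$, which needs neither a parameterization of the characters nor the order of a centralizer. For even $q$ and $n\ge3$, we show that the vanishing assertion is false. We prove that $\chi(g)$ is still $\pm1$ when $\chi(1)$ is odd, and is an integer multiple of $\sqrt{\pm q}$ otherwise.
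\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $q$ be a power of the prime $p$, let $n=2m+1$, and let $G$ be one of the groups $\GL(n,\bbF_q)$ and $\U(n,\bbF_{q^2})$. We call these the linear and unitary cases, and set $\epsilon=1$ and $\epsilon=-1$, respectively. Write $x'$ for the transpose of a matrix $x$, and let $G^+=G\langle\tau\rangle$ be the split extension of $G$ by the automorphism $\tau(x)=(x')^{-1}$.

Let $\chi$ be a character of $G^+$ which extends a real-valued irreducible character of $G$, and let $g\in G\tau$ be such that $g^2$ is regular unipotent. The main result of Gow and Vinroot \cite[Theorems 6.3 and 7.1]{GV} consists of three assertions:
\begin{enumerate}
\item[(A)] $\chi(g)=\pm1$ if $p$ does not divide $\chi(1)$;
\item[(B)] $\chi(g)=0$ if $p$ divides $\chi(1)$;
\item[(C)] $\chi(\tau)\equiv\pm\chi(g)\pmod p$.
\end{enumerate}

Our purpose is to give a simpler proof, but the statement must first be corrected, since \emph{assertion} (B) \emph{is false in characteristic two}. Take $G=\GL(3,\bbF_2)$, where $g$ has order $8$. The only real-valued irreducible characters of $G$ of odd degree are those of degrees $1$ and $7$, and these have four extensions in all. By column orthogonality, (A) and (B) would give $|C_{G^+}(g)|=4$, which is less than the order of $g$. In fact $G^+\cong{\rm PGL}(2,\bbF_7)$, and the extensions of the character of degree $6$ take the values $\pm\sqrt2$ on $g$ \cite{At}, so that (C) fails here too. In \cite[Section 7]{GV}, the elements $g$ are taken to form a single conjugacy class, whereas they form two, and the argument there computes the mean of two character values.

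We prove the following.

\medskip
\noindent (Theorems \ref{oddtheorem} and \ref{eventheorem}) If $q$ is odd, then (A), (B) and (C) hold. If $q$ is even and $n\ge3$, then (A) holds, while for $\chi(1)$ even, $\chi(g)$ is an integer multiple of $\sqrt{\epsilon q}$, which is non-zero for some $\chi$. In this case (C) holds if $q>2$, and it holds modulo $\sqrt2$ if $q=2$.
\medskip

Let $d=\gcd(2,q-1)$. In Section \ref{countsec}, we show that $G$ has at least $dq^m$ real-valued irreducible characters of degree prime to $p$, by writing down that many monomial matrices. In Section \ref{valuesec}, we average $\chi$ over a set of square roots of regular unipotent elements. The averages are integers, they are odd for the characters just counted, and their squares sum to $dq^m$. This determines them up to sign, for both groups and in every characteristic. When $q$ is odd, Sylow's theorem shows that we have averaged over conjugate elements, and the proof is complete. Section \ref{twosec} separates the two classes which occur when $q$ is even.

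The plan of combining a congruence modulo $2$ with a count of characters and column orthogonality is that of \cite{GV} for odd $q$, and the classical results in Theorem \ref{classical} are all used there as well. The simplification lies in the input to that plan. In \cite{GV}, the count rests on the character theory of Green and on Ennola duality. The order of the centralizer of $g$ and the reality of $g$ are obtained from Wall's classification of bilinear forms, a correspondence between classes of the two extended groups, and a study of strongly real elements. None of this is needed in Sections \ref{countsec} and \ref{valuesec}. We make no use of the character theory of disconnected reductive groups, and Green's theory appears only once, for the linear case in characteristic two.

The count in Section \ref{countsec} is not itself new. It is contained in \cite[Theorem 4.4]{GV}, and it is closely related to Sorlin's formula for the norm of an extended Gelfand-Graev character \cite{sorlin}, which Brunat \cite{brunat} has applied to semisimple characters stable under an automorphism. Our proof applies the argument of Brauer's permutation lemma to the familiar basis of the Gelfand-Graev Hecke algebra. Averaging over regular unipotent elements is a standard device for connected groups \cite{GLL}, \cite[Section 8.3]{Ca85}. For the irrationalities of extended unipotent characters in general, see Dudas and Malle \cite{DM}.

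\section{Counting real-valued semisimple characters} \label{countsec}

\noindent We first choose coordinates in which our automorphism preserves upper triangular matrices. Let $J$ be the antidiagonal matrix with $J_{i,n+1-i}=(-1)^i$, and put $\sigma(x)=J(x')^{-1}J^{-1}$, so that
\begin{equation} \label{sigma}
\sigma(x)_{ij}=(-1)^{i+j}(x^{-1})_{n+1-j,\,n+1-i}.
\end{equation}
Being symmetric and invertible of odd size, $J$ is a scalar multiple of $hh'$ for some $h\in\GL(n,\bbF_q)$. Conjugation by $h$ transforms $\tau$ into $\sigma$. We may therefore replace $\tau$ by $\sigma$ throughout, and take the unitary group to be $\{x\in\GL(n,\bbF_{q^2}) \mid \sigma(x)=\bar x\}$, where the bar raises each entry to the $q$-th power.

Elements of $G$ which are similar as matrices are conjugate in $G$ (see \cite[p.~34]{wall} for the unitary case). Thus the regular unipotent elements form one class. Also $\sigma(x)$ is conjugate to $x^{-1}$, so a character of $G$ is real-valued if and only if it is $\sigma$-invariant.

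Let $Z$, $B$ and $N$ be the groups of scalar, upper triangular and upper unitriangular matrices in $G$. For $v\in N$, write $v_i=v_{i,i+1}$. By (\ref{sigma}), we have $\sigma(v)_i=v_{n-i}$. The map $v\mapsto(v_1,\ldots,v_{n-1})$ is a homomorphism, whose kernel we denote by $N_1$. Its image is $\bbF_q^{n-1}$ in the linear case, and consists of all vectors over $\bbF_{q^2}$ with $v_{n-i}=\bar v_i$ in the unitary case. Fix a non-trivial additive character $\psi_0$ of $\bbF_q$. In both cases,
\[
\psi(v)=\psi_0(v_1+\cdots+v_{n-1})
\]
is a $\sigma$-invariant non-degenerate linear character of $N$, and $\Gamma=\psi^G$ is the Gelfand-Graev character of $G$.

We need the following results, for which see \cite[Sections 8.1--8.3]{Ca85}. Part (a) is due to Gelfand, Graev, Yokonuma and Steinberg, part (b) to Alvis, Curtis and Kawanaka, and part (c) to Green, Lehrer and Lusztig \cite{GLL}.

\begin{theorem} \label{classical}
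(a) The character $\Gamma$ is multiplicity-free.

\noindent (b) Up to signs, the duality operator maps the irreducible constituents of $\Gamma$ bijectively onto the irreducible characters of $G$ of degree prime to $p$.

\noindent (c) If $\theta$ is an irreducible character of $G$ and $u$ is regular unipotent, then $\theta(u)=\pm1$ if $p\nmid\theta(1)$, and $\theta(u)=0$ otherwise.
\end{theorem}

The duality operator is the alternating sum, over the parabolic subgroups containing $B$, of truncation followed by induction. It commutes with $\sigma$, since $\sigma$ permutes these subgroups and preserves their ranks.

\begin{proposition} \label{count}
The group $G$ has at least $dq^m$ real-valued irreducible characters of degree prime to $p$.
\end{proposition}

\begin{proof}
By Theorem \ref{classical}(b), it suffices to count the $\sigma$-invariant constituents of $\Gamma$. Let $e=|N|^{-1}\sum_{v\in N}\psi(v)^{-1}v$, an idempotent fixed by $\sigma$. The algebra $e\bbC Ge$ has two bases which are permuted by $\sigma$. By Theorem \ref{classical}(a), one consists of the elements $ee_\theta$, where $\theta$ is a constituent of $\Gamma$ and $e_\theta$ is its central idempotent. By the Bruhat decomposition, another consists of the non-zero elements $ewe$, where $w$ is a monomial matrix in $G$. The trace of $\sigma$ is its number of fixed points on either basis. So it is enough to find $dq^m$ monomial matrices $w\in G$ with $\sigma(w)=w$ and $ewe\ne0$.

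Let $(n_1,\ldots,n_{2r+1})$ be a palindromic composition of $n$. For given $r$ there are $\binom mr$ of these, and the middle part is odd. Consider the block antidiagonal matrices
\[
w=\begin{pmatrix} &&c_1I_{n_1}\\ &\cdots&\\ c_{2r+1}I_{n_{2r+1}}&&\end{pmatrix},
\qquad c_i\in\bbF_q^\times,\quad c_ic_{2r+2-i}=(-1)^{n_i-1}.
\]
By (\ref{sigma}), we have $\sigma(w)=w=\bar w$, so $w$ lies in $G$ in both cases. We may choose $c_1,\ldots,c_r$ freely, and $c_{r+1}=\pm1$, so the total number of these matrices is
\[
d\sum_{r=0}^m\binom mr(q-1)^r=dq^m.
\]
An element $v$ of $N\cap w^{-1}Nw$ is block diagonal, and conjugation by $w$ reverses the order of its blocks. Hence $\psi(wvw^{-1})=\psi(v)$. The coefficient of $w$ in $ewe$ is therefore $|N\cap w^{-1}Nw|/|N|^2$, which is not zero.
\end{proof}

\section{Character values} \label{valuesec}

\noindent Let $A$ be a subgroup of index $2$ in a finite group $A^+$. Each invariant irreducible character $\theta$ of $A$ has two extensions to $A^+$, which differ by a sign outside $A$, and we let $\tilde\theta$ denote one of them. All other irreducible characters of $A^+$ vanish outside $A$. For $x,y\in A^+\setminus A$, column orthogonality thus takes the form
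\begin{equation} \label{orth}
\sum_{\theta\text{ invariant}}\tilde\theta(x)\overline{\tilde\theta(y)}=|\{h\in A \mid hxh^{-1}=y\}|.
\end{equation}

Now define
\[
Y=\{v\in N \mid v_i=1\text{ for all }i\},\qquad X=\{x\in N\sigma \mid x^2\in Y\}.
\]
An element of $Y$ is regular unipotent, and fixes no complete flag but the standard one. An element of $G$ which conjugates one member of $Y$ to another is therefore upper triangular. Comparing superdiagonals, we see that it lies in $ZN$.

\begin{lemma} \label{setX}
(a) We have $|X|=|N|/q^m$. The set $X$ is a union of cosets of $N_1$, and these cosets are conjugate under $N$.

\noindent (b) If $x\in X$ and $h\in G$, then $hxh^{-1}\in X$ if and only if $h\in\{\pm I\}N$.

\noindent (c) If $g\in G\sigma$ and $g^2$ is regular unipotent, then $g$ is conjugate to $zx$ for some $z\in Z$ and $x\in X$.
\end{lemma}

\begin{proof}
(a) We have $v\sigma\in X$ if and only if $v_i+v_{n-i}=1$ for $1\le i\le m$, and these $m$ sums define a homomorphism of $N$ onto $\bbF_q^m$. Conjugating $v\sigma$ by $h\in N$ adds $h_i-h_{n-i}$ to $v_i$. For $i\le m$, these differences are arbitrary elements of $\bbF_q$ in the linear case, and arbitrary elements of trace zero in the unitary case.

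(b) Clearly $N$ normalizes $X$. If $hxh^{-1}\in X$, then $h$ conjugates $x^2$ into $Y$, so $h\in ZN$. For $z\in Z$ we have $zxz^{-1}=z^2x$, which is in $X$ exactly when $z^2=I$.

(c) After conjugation, we may assume that $g^2=x_0^2$ with $x_0\in X$. Then $gx_0^{-1}$ centralizes $x_0^2$, and so lies in $ZN$. Thus $g=zx$ with $z\in Z$ and $x\in N\sigma$. Since $x$ inverts $z$, we have $x^2=g^2\in Y$.
\end{proof}

For a real-valued irreducible character $\theta$ of $G$, let $a_\theta$ be the mean value of $\tilde\theta$ on $X$.

\begin{proposition} \label{mean}
For every $q$, we have $a_\theta=\pm1$ if $p\nmid\theta(1)$, and $a_\theta=0$ otherwise.
\end{proposition}

\begin{proof}
Averaging (\ref{orth}) over $x,y\in X$ and using Lemma \ref{setX}, we obtain
\begin{equation} \label{squares}
\sum_\theta|a_\theta|^2=\frac{d|N|}{|X|}=dq^m.
\end{equation}
Let $u$ be regular unipotent. We claim that $a_\theta$ is an integer congruent to $\theta(u)$ modulo $2$. Granting this, Theorem \ref{classical}(c) and Proposition \ref{count} show that the $\theta$ of degree prime to $p$ contribute at least $dq^m$ positive integers to the sum (\ref{squares}), and the result follows.

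In a module affording $\tilde\theta$, the group $B\langle\sigma\rangle$ acts on the fixed space of its normal subgroup $N_1$. The character of this action is
\[
\varphi(b)=\frac1{|N_1|}\sum_{v\in N_1}\tilde\theta(bv).
\]
For each $x\in X$, we have $\varphi(x)=a_\theta$ by Lemma \ref{setX}(a), and $\varphi(x^2)=\theta(u)$ because $x^2N_1=Y$. Let $k$ be an integer prime to $2p$. The matrix $t={\rm diag}(k^{-m},\ldots,k^{m})$ lies in $B$ and is fixed by $\sigma$. As $x^{2k}$ has all superdiagonal entries equal to $k$, we have $tx^kt^{-1}\in X$, and so $\varphi(x^k)=\varphi(x)$. The order of $x$ is twice a power of $p$, so $\varphi(x)$ is fixed by all Galois automorphisms and is an integer. Finally, $\varphi(x)\equiv\varphi(x)^2\equiv\varphi(x^2)\pmod 2$, which proves the claim.
\end{proof}

\begin{theorem} \label{oddtheorem}
Let $n$ and $q$ be odd. Suppose that $g\in G\tau$ has regular unipotent square, and that $\chi$ is an extension to $G^+$ of a real-valued irreducible character of $G$. Then $\chi(g)=\pm1$ if $p\nmid\chi(1)$, and $\chi(g)=0$ otherwise. Moreover, $\chi(\tau)\equiv\pm\chi(g)\pmod p$.
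\end{theorem}

\begin{proof}
An element of $Z$ is conjugate in $G^+$ to its inverse, so it acts as $\pm1$ in a module affording $\chi$. By Lemma \ref{setX}(c), we may assume that $g\in X$. Put $u=g^2$, and let $k$ be the order of $u$, which is a power of $p$.

We show that each $x\in X$ is conjugate to $g$. Since $x^2$ is conjugate to $u$ by an element of $ZN$, and hence by one of $N$, we may assume that $x^2=u$. Then $x^k$ and $g^k$ are involutions in the centralizer of $u$ in $N\langle\sigma\rangle$. The order of this group is twice an odd number, so they are conjugate in it by Sylow's theorem. Hence so are $x=x^ku^{(1-k)/2}$ and $g=g^ku^{(1-k)/2}$. Thus $\chi$ is constant on $X$, and Proposition \ref{mean} gives its value.

By Sylow's theorem again, $g^k$ is conjugate to $\sigma$ in $N\langle\sigma\rangle$. As $\chi(g)$ is an integer, we have $\chi(g)\equiv\chi(g)^k\equiv\chi(g^k)=\chi(\sigma)\pmod p$.
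\end{proof}

The congruence holds also for the remaining irreducible characters of $G^+$, since they vanish on $G\tau$.

\section{The two classes in characteristic two} \label{twosec}

\noindent From now on $q$ is even. Then $Z$ has odd order, and since $z^2x=zxz^{-1}$ for $z\in Z$ and $x\in X$, Lemma \ref{setX}(c) allows us to consider only elements of $X$. If $n=1$, then $X=\{\sigma\}$ and (A), (B) and (C) are clear, so we assume that $n\ge3$.

Let $H$ be the group $N$ for $n=3$, and write $[r,s,t]$ for its element with superdiagonal $(r,s)$ and corner entry $t$. Thus
\[
[r,s,t][r_1,s_1,t_1]=[r+r_1,\,s+s_1,\,t+t_1+rs_1],
\]
and in the unitary case $s=\bar r$ and $t+\bar t=r\bar r$. The center $Z(H)=\{[0,0,t] \mid t\in\bbF_q\}$ is centralized by $\sigma$, and commutation is a non-degenerate alternating form on the $\bbF_q$-plane $H/Z(H)$. So $H$ has $q^2$ linear characters, of which $q$ are $\sigma$-invariant. Its other irreducible characters $\eta_\mu$ are indexed by the non-trivial characters $\mu$ of $Z(H)$, where $\eta_\mu$ is $q\mu$ on $Z(H)$ and $0$ elsewhere.

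Taking the central $3\times3$ block gives a homomorphism $\pi:N\langle\sigma\rangle\to H\langle\sigma\rangle$. Let $W$ be the additive group of vectors $(v_i)_{i\ne m,m+1}$ with $v\in N$. These entries, together with $\pi$, map $N$ onto $W\times H$, and we denote the kernel by $K$.

\begin{lemma} \label{twoclasses}
For $x\in X$, we have $|C_G(x)|=2q^m$. The set $X$ is the union of two $N$-classes of equal size, which are not conjugate in $G$. They are the preimages in $X$ of two $H$-classes in $\pi(X)$.
\end{lemma}

\begin{proof}
By Lemma \ref{setX}(b), $G$-conjugacy on $X$ is $N$-conjugacy, and $C_G(x)\le N$. Let $u=x^2$ and $c\in C_G(x)$. Since $c$ commutes with $u$, we have $c=f(u)$ for a unique polynomial $f$ of degree less than $n$. Conjugation by $x$ has the form $h\mapsto(h^*)^{-1}$, where $*$ is a linear anti-automorphism of the matrix algebra. Hence $u^*=u^{-1}$, and $f(u)f(u^{-1})=cc^*=1$. In the unitary case we also have $f(u)\bar f(u^{-1})=1$, because $c$ and $u$ are unitary. So $f$ has coefficients in $\bbF_q$ in both cases.

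Put $E=u-1$, so that $E^*=E+E^2+\cdots$, and let $C_j$ be the group of elements of $C_G(x)$ of the form $c=1+\alpha E^j+\cdots$. For $1\le j\le2m$, the coefficient $\alpha$ embeds $C_j/C_{j+1}$ in $\bbF_q$. If $j$ is odd, the coefficient of $E^{j+1}$ in $cc^*$ is $\alpha$ for $j>1$, and $\alpha+\alpha^2$ for $j=1$, and it must vanish. Hence $|C_G(x)|\le2q^m$, and the $N$-class of $x$ contains at least half of $X$.

On the other hand, $\pi(x)$ commutes with $Z(H)$ and with $\pi(u)\notin Z(H)$. Its $H$-class therefore contains at most half of the $q^2$ elements of $\pi(X)$. As $X$ is a coset of a subgroup of $N$, the fibers of $X\to\pi(X)$ have equal size. Both estimates are thus equalities, and the lemma follows.
\end{proof}

\begin{lemma} \label{eta}
There is exactly one $\mu$ for which $\tilde\eta_\mu$ is not identically zero on $\pi(X)$. Its values on the two classes are $\sqrt{\epsilon q}$ and $-\sqrt{\epsilon q}$.
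\end{lemma}

\begin{proof}
Let $y\in\pi(X)$. By (\ref{orth}), we have $\sum_\mu|\tilde\eta_\mu(y)|^2=|C_H(y)|-q=q$. Multiplication by $Z(H)$ permutes the two classes, with kernel $Z_0$ of index at most $2$, and $\tilde\eta_\mu(y)\ne0$ forces $\mu$ to be trivial on $Z_0$. So just one $\mu$ contributes, and $\tilde\eta_\mu$ takes values $\delta$ and $-\delta$ on the two classes, where $|\delta|^2=q$. Since $\eta_\mu$ is real-valued, the complex conjugate of $\tilde\eta_\mu$ is also an extension of it, and $\delta^2=\pm q$. As $y^{-1}\in\pi(X)$, the sign is positive exactly when $y$ is conjugate to $y^{-1}$.

In the linear case, $y=[1,0,0]\sigma$ is a product of two involutions, and so is conjugate to its inverse. In the unitary case, write $y=v\sigma$, where $v=[r,\bar r,t]$ and $r+\bar r=1$. If $h=[s,\bar s,t_1]$ inverts $y$, then $\bar vhv=\bar h$. The first coordinates give $s+\bar s=1$, and the third give $s\bar s=\bar r(r+\bar r+s+\bar s)=0$, a contradiction.
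\end{proof}

We fix this $\mu$ and write $\eta=\eta_\mu$. Characters of $W\times H$ are regarded as characters of $N$.

\begin{proposition} \label{ab}
For each real-valued irreducible character $\theta$ of $G$, there is an integer $b_\theta$ such that $\tilde\theta$ takes the values $a_\theta\pm b_\theta\sqrt{\epsilon q}$ on the two classes in $X$. We have
\begin{equation} \label{b}
\sum_\theta b_\theta^2=q^{m-1}\qquad\text{and}\qquad b_\theta\equiv\sum_\lambda\langle\theta,(\lambda\eta)^G\rangle\pmod 2,
\end{equation}
where $\lambda$ runs over the $\sigma$-invariant linear characters of $W$.
\end{proposition}

\begin{proof}
By Lemma \ref{twoclasses}, $\tilde\theta$ is constant on $xK$ for $x\in X$. To compute $\tilde\theta(x)$, we may therefore restrict to $N\langle\sigma\rangle$ and keep only the constituents trivial on $K$. The linear ones are constant on $X$, by Lemma \ref{setX}(a). By Lemma \ref{eta}, the others vanish on $X$, except for the extensions of the characters $\lambda\eta$, each of which agrees on $X$ with $\tilde\eta$ or with $-\tilde\eta$. As $\tilde\eta$ has mean zero on $X$, we get $\tilde\theta=a_\theta+b_\theta\tilde\eta$ on $X$, where $b_\theta$ is an integer satisfying the stated congruence. Averaging (\ref{orth}) over $x=y\in X$ gives $\sum_\theta(a_\theta^2+qb_\theta^2)=2q^m$, and we subtract (\ref{squares}).
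\end{proof}

It remains to show that $b_\theta=0$ when $\theta(1)$ is odd. In the linear case, we do this by finding enough characters of even degree with $b_\theta$ odd. We work in the commutative ring formed by the generalized characters of all the groups $G_r=\GL(r,\bbF_q)$, $r\ge0$, with parabolic induction as the product. The following facts go back to Green \cite{green} (see also \cite[Section 9]{zel}).

The unipotent characters $\upsilon_\nu$ of $G_j$ are indexed by the partitions $\nu$ of $j$, are rational-valued, and multiply as the Schur functions do. Here $\upsilon_{(j)}$ is the trivial character, and the others have degree divisible by $q$. The irreducible characters of $G_r$ are, without repetition, the products $\upsilon_\nu\rho$, where $\rho$ is an irreducible character of $G_{r-|\nu|}$ whose cuspidal support does not include the trivial character of $G_1$. Parabolic subgroups have odd index, so the irreducible characters of odd degree are the $\upsilon_{(j)}\rho$ with $j\ge0$ and $\rho(1)$ odd.

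\begin{lemma} \label{parity}
Let $\theta$ be a real-valued irreducible character of $G_n$ of even degree. Then $b_\theta\equiv\sum_\phi\langle\theta,\upsilon_{(1)}\phi\rangle\pmod2$, where $\phi$ runs over the irreducible characters of $G_{n-1}$ of odd degree.
\end{lemma}

\begin{proof}
Let $\Gamma_r$ be the Gelfand-Graev character of $G_r$, with $\Gamma_0=1$. For a composition $\beta$, put $\Gamma_\beta=\prod_i\Gamma_{\beta_i}$, and let $S_r$ be the sum of the $\Gamma_\beta$ over all compositions of $r$. A linear character of the unitriangular subgroup of $G_r$ has the form $v\mapsto\mu(\sum\gamma_iv_i)$. It induces $\Gamma_\beta$, where $\beta$ is obtained by cutting at those $i$ with $\gamma_i=0$, and each $\beta$ arises an odd number of times. The non-linear irreducible characters of a $2$-group have even degree, so
\begin{equation} \label{S}
\langle\phi,S_r\rangle\equiv\phi(1)\pmod 2
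\end{equation}
for every character $\phi$ of $G_r$.

In the same way, an invariant $\lambda$ determines a palindromic composition of $n$, with middle part $k\ge3$ preceded by a composition $\alpha$, and each such composition arises an odd number of times. After conjugating by a diagonal matrix, we have $(\lambda\eta)^G=\Gamma_\alpha^2\Delta_k$, where $\Delta_k$ denotes $(\lambda\eta)^G$ in the case that $n=k$ and all coefficients $\gamma_i$ of $\lambda$ are $1$. We claim that
\begin{equation} \label{exchange}
\Delta_k=(q-1)\Gamma_k+\Gamma_1\Gamma_{k-1}.
\end{equation}

This follows by exchange of roots, a technique from the theory of Whittaker models. Working in $G_k$, let $N^{(i)}=\{v\in N \mid v_i=0\}$. Let $\ell_j(v)$ be the value of $\mu$ on the sum of the superdiagonal entries of the matrix obtained by deleting row and column $j$ of $v$. For $1<j<k$, the function $\ell_j$ is a linear character of both $N^{(j)}$ and $N^{(j-1)}$. From either subgroup it induces the same character of $N$, namely $\mu(\sum_{i\ne j-1,j}v_i)$ times the character $\eta$ of the $3\times3$ block centered at $j$. For $j=(k+1)/2$, this is $\lambda\eta$. The transposition $(j-1,j)$ normalizes $N^{(j-1)}$ and carries $\ell_j$ to $\ell_{j-1}$. Lowering $j$ one step at a time, we find that $\Delta_k$ is induced from the character $\ell_1$ of $N^{(1)}$. Induced to $N$, this is the sum of the characters $\mu(\gamma v_1+v_2+\cdots+v_{k-1})$ for $\gamma\in\bbF_q$, which proves (\ref{exchange}).

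Modulo $2$, we now have
\[
\sum_\lambda(\lambda\eta)^G\equiv\sum_{2|\alpha|+k=n}\Gamma_\alpha^2(\Gamma_k+\Gamma_1\Gamma_{k-1})\equiv S_n+\Gamma_1S_{n-1}.
\]
Here the terms with $k=1$ may be included because they are even, and in $S_n$ and $S_{n-1}$ each composition which is not palindromic cancels with its reverse. Finally, $\Gamma_1$ is the sum of the linear characters of $G_1$, a group of odd order. The non-trivial ones fall into complex conjugate pairs, whose members contribute equally to $\langle\theta,\Gamma_1S_{n-1}\rangle$. The lemma follows from (\ref{b}) and (\ref{S}).
\end{proof}

In the last theorem, congruences are taken in the ring of algebraic integers.

\begin{theorem} \label{eventheorem}
Let $q$ be even and $n=2m+1\ge3$. Suppose that $g\in G\tau$ has regular unipotent square, and that $\chi$ is an extension to $G^+$ of a real-valued irreducible character $\theta$ of $G$.

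\smallskip
\noindent (a) If $\chi(1)$ is odd, then $\chi(g)=\pm1$.

\smallskip
\noindent (b) If $\chi(1)$ is even, then $\chi(g)$ is an integer multiple of $\sqrt{\epsilon q}$, and it is non-zero for at least one such $\theta$. In the linear case it is $\pm\sqrt q$ for exactly $q^{m-1}$ such $\theta$, and $0$ for the rest.

\smallskip
\noindent (c) If $\chi(1)$ is odd or $q>2$, then $\chi(\tau)\equiv\chi(g)\pmod2$. In the remaining case, the congruence holds modulo $\sqrt2$.
\end{theorem}

\begin{proof}
We may assume that $g\in X$ and $\chi=\tilde\theta$, so that $\chi(g)=a_\theta\pm b_\theta\sqrt{\epsilon q}$. By Proposition \ref{mean}, $a_\theta$ is $\pm1$ or $0$ according as $\chi(1)$ is odd or even.

Consider the unitary case. As observed in \cite[Section 6]{GV}, $\bar\chi$ is also an extension of $\theta$, so $\chi(g)$ is real or purely imaginary. Hence $b_\theta=0$ when $a_\theta\ne0$. This gives (a), and (b) follows since $\sum b_\theta^2\ne0$.

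In the linear case, Proposition \ref{count} provides $q^{m-1}$ real-valued irreducible characters $\upsilon_{(j)}\rho$ of $G_{n-2}$ of odd degree. Each $\rho$ is real-valued, by uniqueness of the factorization. The products $\upsilon_{(j+1,1)}\rho$ are then $q^{m-1}$ distinct real-valued irreducible characters of $G_n$ of even degree. Since
\[
\upsilon_{(1)}\upsilon_{(i)}=\upsilon_{(i+1)}+\upsilon_{(i,1)}\qquad(i\ge1),
\]
the only irreducible $\phi$ of odd degree for which $\upsilon_{(1)}\phi$ contains $\upsilon_{(j+1,1)}\rho$ is $\upsilon_{(j+1)}\rho$, and the multiplicity is $1$. By Lemma \ref{parity}, $b_\theta$ is odd for these $q^{m-1}$ characters. By (\ref{b}), we have $b_\theta=\pm1$ for them and $b_\theta=0$ for all others. This proves (a) and (b).

Finally, $\chi(\tau)$ is an integer congruent to $\chi(1)$ modulo $2$. Since $\sqrt{\epsilon q}$ is divisible by $\sqrt2$, and by $2$ when $q>2$, part (c) follows from (a) and (b).
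\end{proof}

\begin{thebibliography}{99}

\bibitem{brunat}
O.~Brunat, On semisimple classes and semisimple characters in finite reductive groups, arXiv:1003.3283.

\bibitem{Ca85}
R.W.~Carter, Finite groups of Lie type: conjugacy classes and complex characters. John Wiley and Sons, 1985.

\bibitem{At}
J.H.~Conway, R.T.~Curtis, S.P.~Norton, R.A.~Parker, and R.A.~Wilson, Atlas of finite groups. Clarendon Press, Oxford, 1985.

\bibitem{DM}
O.~Dudas and G.~Malle, Rationality of extended unipotent characters, preprint, 2024.

\bibitem{GV}
R.~Gow and C.R.~Vinroot, Extending real-valued characters of finite general linear and unitary groups on elements related to regular unipotents, \emph{J. Group Theory} \textbf{11} (2008), doi:10.1515/JGT.2008.017. References here are to the version arXiv:0704.2022.

\bibitem{green}
J.A.~Green, The characters of the finite general linear groups, \emph{Trans. Amer. Math. Soc.} \textbf{80} (1955), 402--447.

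\bibitem{GLL}
J.A.~Green, G.I.~Lehrer, and G.~Lusztig, On the degrees of certain group characters, \emph{Quart. J. Math. Oxford} \textbf{27} (1976), 1--4.

\bibitem{sorlin}
K.~Sorlin, \'El\'ements r\'eguliers et repr\'esentations de Gelfand-Graev des groupes r\'eductifs non connexes, \emph{Bull. Soc. Math. France} \textbf{132} (2004), 157--199.

\bibitem{wall}
G.E.~Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} \textbf{3} (1963), 1--62.

\bibitem{zel}
A.V.~Zelevinsky, Representations of finite classical groups. A Hopf algebra approach. Lecture Notes in Mathematics 869, Springer--Verlag, Berlin--New York, 1981.

\end{thebibliography}
\end{document}
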